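\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{im}}

\title[The generic Kodaira--Spencer problem]{Generic Almost Complex Structures and the Kodaira--Spencer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of Kodaira and Spencer whether the Hodge numbers of a closed almost complex manifold are independent of the Hermitian metric. Counterexamples are known in real dimension four. We prove that for a generic almost complex structure the answer is affirmative in all but finitely many dimensions.

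More precisely, let the complex dimension $n$ be odd and at least $5$, or even and at least $200$. For a generic almost complex structure, no Hermitian metric admits a nonzero $\db$-harmonic $(p,q)$-form, apart from the constants and the constant multiples of the volume form. The same holds for $n=3$ when $c_1\neq0$. For every $n\geq3$ it holds in the degrees $|2q-n|\geq2$.

The proof uses the Nijenhuis tensor as an additional algebraic constraint on the symbol of the harmonic system, and shows that variations of the metric cannot compensate for it.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n},J)$ be a closed connected almost complex manifold. A Hermitian metric $g$ determines the numbers
\[
h^{p,q}(J,g)=\dim\ker\bigl(\db\db^*+\db^*\db\bigr)\big|_{\Omega^{p,q}}.
\]
For integrable $J$ they are the dimensions of the Dolbeault groups. Kodaira and Spencer asked whether they are independent of $g$ in general; this is Problem~20 in Hirzebruch's list \cite{Hir,Kot}. One always has $h^{0,0}=h^{n,n}=1$, and $h^{p,0}$ and $h^{p,n}$ do not depend on $g$ \cite{CZ}. Holt and Zhang \cite{HZ1} showed that $h^{0,1}$ does depend on $g$ for certain invariant structures on the Kodaira--Thurston four-manifold.

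Here we consider the question for a generic element of the space $\mathcal J(M)$ of almost complex structures, with the $C^\infty$ topology. The difficulty is that the metric is chosen after $J$ and may be adapted to it. We call $J$ \emph{Hodge-trivial} if
\[
h^{p,q}(J,g)=0\quad\text{for every Hermitian $g$ and every }(p,q)\neq(0,0),(n,n).
\]
All Hodge numbers of such a structure are independent of the metric.

Our approach resembles an idea of Fino and Saavedra \cite{FS}, introduced for almost-SKT metrics. For fixed $J$, they treat the Nijenhuis tensor as a linear algebraic constraint on the metric, through the operator
\begin{equation}\label{eq:B}
\mathcal B_{N_J}(g)(X,Y,Z)=g(N_J(X,Y),Z)+g(N_J(X,Z),Y).
\end{equation}
Coupled with this constraint, a degenerate symbol becomes injective on an open dense algebraic locus. A similar mechanism appears for harmonic forms. The identity $\db^2\alpha=0$ supplies a Nijenhuis constraint on the symbol, while the metric enters the linearized system only through a pointwise linear map. This leads to a symbol condition \emph{(OD)} which implies generic vanishing for all metrics at once (Proposition~\ref{prop:OD}).

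The first application holds for every $n\geq3$. On an open dense subset of $\mathcal J(M)$, the numbers $h^{p,q}$ with $|2q-n|\geq2$, other than $h^{0,0}$ and $h^{n,n}$, vanish for all metrics (Theorem~\ref{thm:outer}).

The main results concern the middle degrees. For $n=2q$ the equation $\db\alpha=0$ is underdetermined, so the metric has to be taken into account. We show that a generic Nijenhuis tensor makes \eqref{eq:B} of large rank for every $g$, and deduce that Hodge-trivial structures contain an open dense set when $n\geq200$ is even (Theorem~\ref{thm:even}). For $n=2q+1$ the equation is determined, and the Nijenhuis constraint turns it into a system of Lewy type. We deduce that Hodge-trivial structures are residual for every odd $n\geq5$, and residual among those with $c_1\neq0$ for $n=3$ (Theorem~\ref{thm:odd}). In all these dimensions, every almost complex structure is homotopic to a Hodge-trivial one (Corollary~\ref{cor:picture}). We do not settle the generic behavior in the middle degrees for even $4\leq n\leq198$, or for $n=3$ and $c_1=0$.

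Earlier work on the problem is mostly four-dimensional. Dependence on the metric was established for almost K\"ahler metrics in \cite{HZ2} and for $h^{1,1}$ in \cite{TT1}; see the survey \cite{Zh}, and \cite{TT2} for computations in dimension six. We know of no earlier non-integrable example in which all the $h^{p,q}$ are independent of the metric. Generic non-existence of higher-dimensional pseudoholomorphic submanifolds is proved in \cite{Kru}, and Nijenhuis tensors of maximal rank are studied in \cite{CPS}. Counting jets is a classical method. In odd dimensions we adapt H\"ormander's approximate solutions \cite{Hor} and the perturbation method of Nirenberg \cite{Nir} and Jacobowitz--Tr\`eves \cite{JT}.

Section~2 introduces the linearized system and \emph{(OD)}. Section~3 gives the algebraic conditions on the Nijenhuis tensor and treats the outer degrees. Sections~4 and~5 treat the middle degrees for even and odd $n$. Section~6 lists the remaining cases.

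\section{The linearized harmonic system}

From now on $n\geq3$. We write $d=N+\db+\partial+\bar N$, where $N$ has bidegree $(-1,2)$. The operator $N$ is an algebraic odd derivation which vanishes on $\Lambda^{0,1}$. Its restriction $N:\Lambda^{1,0}\to\Lambda^{0,2}$ is, up to a constant, the transpose of the Nijenhuis tensor. Every such linear map can be realized at a point by changing the first derivatives of $J$ there. From $d^2=0$ we get
\begin{equation}\label{eq:square}
\db^2=-(\partial N+N\partial).
\end{equation}
A complex covector is written $\xi+\zeta$, with $\xi\in\Lambda^{1,0}$ and $\zeta\in\Lambda^{0,1}$ independent. The symbol of $\db$ is $\zeta\wedge$. By \eqref{eq:square}, $\db^2$ has order one and symbol $-N(\xi)\wedge$.

Let $*$ be the complex-linear Hodge star. A form $\alpha\in\Omega^{p,q}$ is harmonic exactly when $\db\alpha=0$ and $\partial{*\alpha}=0$. The map $\alpha\mapsto*\bar\alpha$ gives
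\begin{equation}\label{eq:serre}
h^{p,q}=h^{n-p,n-q}.
\end{equation}
The Laplacian has real scalar principal symbol, so a harmonic form vanishing on a nonempty open set vanishes identically \cite{Aro}.

\subsection{The three linear constraints}

Put $\mathcal K=\Lambda^{1,0}\otimes T^{0,1}$, which has complex rank $n^2$. An element $\kappa\in\mathcal K$ acts on forms by the derivation $i_\kappa$, where $i_{\lambda\otimes v}=\lambda\wedge\iota_v$. Define
\[
\Phi_\alpha(\kappa)=[N,i_\kappa]\alpha\in\Lambda^{p,q+1},\qquad\alpha\in\Lambda^{p,q}.
\]

Let $(J_t,g_t,\alpha_t)$ be a smooth family through $(J,g,\alpha)$. The automorphism $\Gamma_t=\frac12(1-J_tJ)$ of $T^*M$ intertwines $J$ and $J_t$. We use it to transport the family to the fixed bigrading of $J$, so that $d$ becomes $\Gamma_t^{-1}d\,\Gamma_t$. On forms $\dot\Gamma=i_\kappa+i_{\bar\kappa}$, and $\dot J\mapsto\kappa$ is a pointwise isomorphism.

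In a unitary coframe, the transported metric varies by a Hermitian matrix $h$. The star varies by $*\varrho(h)$, for a fixed linear map $\varrho$ with values in $\operatorname{End}\Lambda^{p,q}$. We extend $\varrho$ complex-linearly and set
\[
W_\alpha=\varrho(\mathfrak{gl}(n,\C))\,\alpha,\qquad\dim W_\alpha\leq n^2.
\]
Taking components of $[d,\dot\Gamma]$, we find that the variations of $\db\alpha$ and $\partial{*\alpha}$ are
\begin{equation}\label{eq:var}
\begin{gathered}
\db\dot\alpha+\Phi_\alpha(\kappa)+[\partial,i_{\bar\kappa}]\alpha,\\
\partial{*}\bigl(\dot\alpha+\varrho(h)\alpha\bigr)+[\db,i_\kappa]{*\alpha}+[\bar N,i_{\bar\kappa}]{*\alpha}.
\end{gathered}
\end{equation}
Suppose that these vanish for $(\dot\alpha_1,h_1,\kappa)$ and for $(\dot\alpha_2,h_2,i\kappa)$. Put $b=\frac12(\dot\alpha_1-i\dot\alpha_2)$ and $w=\frac12\varrho(h_1-ih_2)\alpha$. The terms in $\bar\kappa$ cancel, and we obtain
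\begin{equation}\label{eq:lin}
\begin{gathered}
\db b+\Phi_\alpha(\kappa)=0,\qquad \db^2b+\db\bigl(\Phi_\alpha(\kappa)\bigr)=0,\\
\partial{*}(b+w)+[\db,i_\kappa]{*\alpha}=0.
\end{gathered}
\end{equation}
The second equation is $\db$ of the first. By \eqref{eq:square}, all three have order one.

\subsection{The principal symbol and a vanishing criterion}

The symbol equations of \eqref{eq:lin} are
\begin{gather}
\zeta\wedge b=0,\qquad N(\xi)\wedge b=\zeta\wedge\Phi_\alpha(\kappa),\label{eq:S1}\\
\xi\wedge*(b+w)+\zeta\wedge i_\kappa{*\alpha}=0,\label{eq:S2}
\end{gather}
where $b\in\Lambda^{p,q}$, $w\in W_\alpha$ and $\kappa\in\mathcal K$.

\begin{definition}
The bidegree $(p,q)$ satisfies the \emph{overdeterminacy condition} \emph{(OD)} if the following holds for all $N$ in an open dense semialgebraic set, invariant under change of basis. For every Hermitian metric and every $0\neq\alpha\in\Lambda^{p,q}$ there is a covector $\xi+\zeta$ at which one of these spaces has dimension less than $n^2$:
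\begin{enumerate}
\item the space of solutions $(b,\kappa)$ of \eqref{eq:S1};
\item the space of solutions $(b,w,\kappa)$ of \eqref{eq:S1} and \eqref{eq:S2}.
\end{enumerate}
\end{definition}

\begin{prop}[Generic vanishing under \emph{(OD)}]\label{prop:OD}
If $(p,q)$ satisfies \emph{(OD)}, there is an open dense set of $J\in\mathcal J(M)$ such that $h^{p,q}(J,g)=0$ for every Hermitian metric $g$.
\end{prop}

\begin{proof}
Locally, a triple $(J,g,\alpha)$ is given by a unitary coframe $\theta$ and the coefficients $a$ of $\alpha$ in that coframe. Put $R=4^n+2n^2$ and fix $k>4nR$. Let $\mathcal S_r$ be the set of $k$-jets of $(\theta,a)$ at $0\in\mathbb R^{2n}$ such that:
\begin{itemize}
\item $N(0)$ belongs to the set in \emph{(OD)}, and $\alpha(0)\neq0$;
\item $\db\alpha$ and $\partial{*\alpha}$ have zero $(k-1)$-jet;
\item the map $h\mapsto\varrho(h)\alpha$ on $\mathfrak{gl}(n,\C)$ has rank $r$ at $0$, and its minors of size $r+1$ have zero $k$-jet.
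\end{itemize}
This set is semialgebraic, and so is its image in the manifold of $k$-jets of $J$ \cite{BCR}. We claim that the image has empty interior, and hence is nowhere dense.

Suppose not. Decompose $\mathcal S_r$ into finitely many smooth manifolds. By Sard's theorem, the projection is a submersion at a point of one of them. Represent this point, and curves through it, by Taylor polynomials. Every $k$-jet of $\kappa$ then arises from a variation for which \eqref{eq:var} has zero $(k-1)$-jet. Hence it extends to a triple $(b,w,\kappa)$ for which the left sides of \eqref{eq:lin} have zero $(k-2)$-jet.

Choose constant matrices $h_1,\dots,h_r$ such that the $\varrho(h_j)\alpha(0)$ form a basis of $W_{\alpha(0)}$. By Cramer's rule and the condition on the minors, $w$ has the same $k$-jet as $\sum c_j\varrho(h_j)\alpha$ for suitable functions $c_j$. We take $u=(b,c,\kappa)$ as the unknown. In the first alternative of \emph{(OD)} we discard $c$ and the third equation. In either case $u$ has at most $R$ components. Let $\mathcal L$ be the space of $k$-jets of $u$ which solve the system through order $k-2$. Since $\mathcal L$ maps onto the jets of $\kappa$,
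\[
\dim\mathcal L\geq n^2\binom{k+2n}{2n}.
\]

Now filter $\mathcal L$ by order of vanishing. A leading homogeneous term of degree less than $k$ solves the constant-coefficient system given by the symbol at $0$. Choose complex linear coordinates with $dx_1=\xi+\zeta$, and let $e<n^2$ be the dimension of the kernel of the symbol there. In a suitable basis, this system expresses $\partial_1$ of all but $e$ components of $u$ in terms of $\partial_1$ of those $e$ components and the derivatives $\partial_ju$, $j>1$. A polynomial solution is thus determined by these $e$ components and by its restriction to $x_1=0$. Allowing arbitrary terms of degree $k$, we obtain
\[
\dim\mathcal L\leq(n^2-1)\binom{k+2n}{2n}+2R\binom{k+2n-1}{2n-1}.
\]
The two bounds give $k+2n\leq4nR$, a contradiction. This proves the claim.

Fix a point $x_0$ in a chart of $M$. Consider the $J$ whose $k$-jet at $x_0$ avoids the closures of the images of all the $\mathcal S_r$, and whose tensor $N(x_0)$ belongs to the set in \emph{(OD)}. They form an open dense set, and each of them satisfies the same conditions on a neighborhood $U$ of $x_0$. If a harmonic form $\alpha$ were nonzero somewhere in $U$, there would be a point of $U$ at which $\alpha\neq0$ and $\dim W_\alpha$ is locally constant. The jet at that point would lie in some $\mathcal S_r$. Hence $\alpha|_U=0$, and so $\alpha=0$.
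\end{proof}

\section{Regular Nijenhuis tensors and the outer degrees}

We use three standard facts of linear algebra.
\begin{enumerate}
\item[(A)] If a two-form $F$ has rank at least $2j+2$, then $F\wedge$ is injective on $j$-forms.
\item[(B)] If a polynomial family of linear maps $A$ has maximal rank at a point, then every first derivative of $A$ at that point maps $\ker A$ into $\im A$.
\item[(C)] Order the monomials $e^I$ of an exterior algebra by $\sum_{i\in I}2^i$. A product of operators $e^i\wedge$ and $\iota_{e_j}$ which does not kill the leading monomial of a form sends it, up to sign, to the leading monomial of the image. Forms with distinct leading monomials are linearly independent.
\end{enumerate}

\subsection{The algebraic conditions}

A Hermitian metric gives an isomorphism $X\mapsto X^\flat$ from $T^{0,1}$ to $\Lambda^{1,0}$. On $T^{0,1}$ put $\widetilde N(X,Y,Z)=N(Z^\flat)(X,Y)$, and define
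\[
\begin{gathered}
\nu(X)=\widetilde N(X,\cdot,X),\qquad T_Xt=\widetilde N(X,\cdot,t)+\widetilde N(t,\cdot,X),\\
B_X(t,u)=\widetilde N(X,t,u)+\widetilde N(X,u,t).
\end{gathered}
\]
Thus $T_X$ is the derivative of $\nu$ at $X$, the form $B_X$ is a constant multiple of $\mathcal B_{N_J}(g)(X,\cdot,\cdot)$, and $2(T_Xt)(t)=B_X(t,t)$.

\begin{definition}
The tensor $N$ is \emph{regular} if it lies in the interior of the set defined by the following conditions.
\begin{enumerate}
\item[(R1)] $N$ is injective. There is a two-plane $\Pi\subset\Lambda^{1,0}$ such that $N(\xi)$ has rank at least $n-2$ for all $0\neq\xi\in\Pi$, and rank $2\lfloor n/2\rfloor$ for some $\xi\in\Pi$.
\item[(R2)] For all $j$ and $0\neq a\in\Lambda^{0,j}$, the map $\lambda\mapsto N(\lambda)\wedge a$ has rank at least $n-j-\lceil n/3\rceil$.
\item[(R3)] If $n\geq200$, then for every Hermitian metric both $T_X$ and $B_X$ have rank greater than $3n/4$ for generic $X$.
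\end{enumerate}
\end{definition}

\begin{prop}
Regular tensors form an open dense semialgebraic set. For $n=3$, every isomorphism $N$ is regular.
\end{prop}

\begin{proof}
Semialgebraicity follows from the Tarski--Seidenberg theorem, and the last assertion is immediate. We show that each condition holds on a nonempty Zariski open set. For (R1), this is because the two-forms of rank less than $n-2$ have codimension at least three.

Condition (R2) is Zariski open because $\mathbb P(\Lambda^{0,j})$ is complete. Divide $\{1,\dots,n\}$ into $\lceil n/3\rceil$ blocks of size at most three. There are at most $n$ monomials $\bar\theta^s\wedge\bar\theta^t$ with $s<t$ in one block, and we choose $N$ with all of them in its image. If $\bar\theta^I$ is the leading monomial of $a$, at least $n-j-\lceil n/3\rceil$ of these pairs are disjoint from $I$. By (C), this $N$ satisfies (R2).

For (R3), put $c=\lfloor n/4\rfloor$. If $T_X$ has corank at least $c$ for all $X$, then (B) gives $c$-planes $K,C\subset T^{0,1}$ with
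\[
\widetilde N(X,u,t)+\widetilde N(t,u,X)=0\qquad\text{for all }X,\ t\in K,\ u\in C.
\]
Taking $X$ in a complement of $K+C$ gives at least $(n-2c)c^2$ independent linear conditions on $\widetilde N$. Likewise, if $B_X$ always has corank at least $c$, then all the $B_X$ vanish on $K\times K$ for one $c$-plane $K$. This gives at least $(n-c)c(c+1)/2$ conditions. Both numbers are at least $nc^2/4$, and the planes depend on at most $n^2/2$ parameters. The exceptional tensors $\widetilde N$ therefore have codimension at least $nc^2/4-n^2/2>n^2$. Finally, $N$ is recovered from $\widetilde N$ and the linear isomorphism $\flat$, which depends on at most $n^2$ complex parameters. So the $N$ which are exceptional for some metric lie in a proper subvariety.
\end{proof}

\subsection{Vanishing away from the middle}

\begin{lem}\label{lem:Phi}
Let $N$ be regular, $2q\leq n-1$ and $(p,q)\neq(0,0)$. If $0\neq\alpha\in\Lambda^{p,q}$, then $\Phi_\alpha\neq0$.
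\end{lem}

\begin{proof}
We have
\[
\Phi_\alpha(\lambda\otimes v)=N(\lambda)\wedge\iota_v\alpha-\lambda\wedge(N\iota_v+\iota_vN)\alpha.
\]
If $p<n$ and $q>0$, then $\lambda\wedge\Phi_\alpha(\lambda\otimes v)=N(\lambda)\wedge\lambda\wedge\iota_v\alpha$. This is nonzero for generic $\lambda,v$, by (A) and (R1). If $q=0<p$, then $\Phi_\alpha(\lambda\otimes v)=-\lambda\wedge\iota_vN\alpha$, and $N\alpha\neq0$ because $N$ is injective on $\Lambda^{1,0}$. If $p=n$, then $\lambda\wedge\iota_v\alpha=0$ and $\lambda\wedge N\alpha=N(\lambda)\wedge\alpha$. So, for any $q$,
\begin{equation}\label{eq:top}
\Phi_\alpha(\lambda\otimes v)=\iota_v\bigl(N(\lambda)\wedge\alpha\bigr),\qquad\alpha\in\Lambda^{n,q}.
\end{equation}
Since $n-q>\lceil n/3\rceil$, condition (R2) completes the proof.
\end{proof}

\begin{lem}\label{lem:pencil}
Let $F_z$, $z\in\C^2$, be a linear family of two-forms of rank at least $2q$ for all $z\neq0$. A $(q+1)$-form $y$ which is divisible by every $F_z$, $z\neq0$, is zero.
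\end{lem}

\begin{proof}
By (A), $y=F_z\wedge b(z)$ for a unique $b(z)$. The function $b$ is holomorphic on $\C^2\setminus\{0\}$ and homogeneous of degree $-1$. It vanishes by Hartogs' theorem.
\end{proof}

\begin{thm}[The outer degrees]\label{thm:outer}
For $J$ in an open dense subset of $\mathcal J(M)$, one has $h^{p,q}(J,g)=0$ for every Hermitian metric $g$ whenever $|2q-n|\geq2$ and $(p,q)\neq(0,0),(n,n)$.
\end{thm}

\begin{proof}
By \eqref{eq:serre} and Proposition~\ref{prop:OD}, it suffices to verify \emph{(OD)} for $2q\leq n-2$. Let $N$ be regular and choose $\kappa_0$ with $y=\Phi_\alpha(\kappa_0)\neq0$. Take $\zeta$ generic and restrict the antiholomorphic arguments of all forms to $H=\ker\zeta\subset T^{0,1}$. Then $y|_H\neq0$.

Moreover, $N(\xi)|_H$ has rank at least $2q$ for every $0\neq\xi\in\Pi$. Indeed, restriction lowers the rank by at most two, which is enough for members of rank $n$ or $n-1$. Up to scale there are only finitely many members of rank $n-2$, and a generic $H$ preserves their rank.

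By Lemma~\ref{lem:pencil}, there is $0\neq\xi\in\Pi$ such that $N(\xi)|_H$ does not divide $y|_H$. Equations \eqref{eq:S1} say that $b=\zeta\wedge b'$ and $\Phi_\alpha(\kappa)|_H=(N(\xi)\wedge b')|_H$. By (A), $\kappa$ determines $b$. The value $\kappa_0$ does not occur, so the solution space has dimension less than $n^2$.
\end{proof}

\section{The middle degree in even complex dimension}

In this section $n=2q\geq200$ and $N$ is regular. We show that fewer than $24q$ directions in $W_\alpha$ are invisible to the symbol, and that this loss is outweighed by the conditions imposed on $\kappa$.

\subsection{Generic contractions}

For a subspace $S\subset E\otimes\Lambda^kV$, let $\Sh S$ be the span of all contractions $\iota_ts$, with $t\in V^*$ and $s\in S$. The \emph{shadow} of a family of $k$-sets is the family of their $(k-1)$-subsets. Choose an ordered basis of $E$ and use it to break ties in (C). The leading monomials of $S$ then give one family of $k$-sets for each basis vector, with $\dim S$ sets in total. By (C), $\dim\Sh S$ is at least the sum of the sizes of their shadows. Two distinct $k$-sets share at most one $(k-1)$-subset, so
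\begin{equation}\label{eq:shadow}
\dim\Sh S\geq\sum_{i=0}^{\dim S-1}(k-i).
\end{equation}
We also use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem~13.31]{Lov}: a family of $\binom xk$ sets of size $k$, with $x\geq k$ real, has a shadow of size at least $\binom x{k-1}$.

\begin{lem}\label{lem:contract}
Let $S$ be a space of forms with $\dim S\leq2n^2$. For generic $X\in T^{0,1}$ and $\zeta\in\Lambda^{0,1}$,
\[
\begin{aligned}
\dim\iota_XS&\geq\tfrac q{q+3}\dim S&&\text{if }S\subset\Lambda^{p,q},\\
\dim(\zeta\wedge S)&\geq\tfrac{q-1}{q+2}\dim S&&\text{if }S\subset\Lambda^{p,q+1}.
\end{aligned}
\]
\end{lem}

\begin{proof}
A volume form turns $\zeta\wedge$ in degree $q+1$ into contraction in degree $q-1$. So we consider contraction in degree $k\in\{q-1,q\}$. Note that $\dim S\leq8q^2<\binom{k+2}3$.

Let $K=S\cap\ker\iota_X$. By (B), $\Sh K\subset\iota_XS$. If one of the families attached to $K$ has $\binom xk\geq1$ members, then $x<k+2$, since otherwise its shadow would be larger than $\dim S$. Hence $\binom x{k-1}=\frac k{x-k+1}\binom xk\geq\frac k3\binom xk$. Summing over the families gives $\dim S-\dim K\geq\frac k3\dim K$, which is the assertion.
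\end{proof}

\subsection{The skew-symmetry defect}

Put $\Omega_X=\nu(X)\wedge\iota_X$. Since $\nu(X)=\iota_XN(X^\flat)$,
\begin{equation}\label{eq:kill}
\Omega_X\bigl(N(X^\flat)\wedge\iota_Xw\bigr)=0\qquad\text{for every }w.
\end{equation}
This operator will eliminate the variation of the metric. It vanishes when $\widetilde N$ is totally skew-symmetric, and (R3) places us at the opposite extreme.

\begin{lem}\label{lem:Omega}
Let $S\subset\Lambda^{0,q+2}$ have dimension $30$. For every Hermitian metric, $\Omega_X$ is injective on $S$ for generic $X$.
\end{lem}

\begin{proof}
First, $\iota_X$ is injective on $S$ for generic $X$. Otherwise (B) and \eqref{eq:shadow} would give $\dim\iota_XS\geq q+2$.

Suppose that $X$ is generic and $\Omega_Xs=0$ with $0\neq s\in S$. By (B),
\[
T_Xt\wedge\iota_Xs+\nu(X)\wedge\iota_ts\in\Omega_XS\qquad\text{for every }t.
\]
Since $\dim\Omega_XS\leq29$, this expression and $\nu(X)(t)$ both vanish for $t$ in a subspace $P$ of codimension at most $30$. Contracting with $t\in P$ gives
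\[
\tfrac12B_X(t,t)\,\iota_Xs=T_Xt\wedge\iota_t\iota_Xs.
\]
The rank of $B_X$ exceeds $60$, so $B_X(t,t)\neq0$ for generic $t\in P$. Thus $T_Xt\wedge\iota_Xs=0$ for generic, and hence for all, $t\in P$. The nonzero $(q+1)$-form $\iota_Xs$ has at most $q+1$ independent linear divisors. It follows that $T_X$ has rank at most $q+31$, contrary to (R3).
\end{proof}

\subsection{The rank estimate}

\begin{thm}[Even dimensions]\label{thm:even}
If $n\geq200$ is even, the Hodge-trivial structures contain an open dense subset of $\mathcal J(M)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:outer}, \eqref{eq:serre} and Proposition~\ref{prop:OD}, it suffices to verify \emph{(OD)} in bidegree $(p,q)$ for $1\leq p\leq q$ and for $p=n$. Fix a metric and $\alpha\neq0$. Put $W=W_\alpha$ and $r=\dim W\leq4q^2$. Choose $\xi=X^\flat$ generic, and then $\zeta$ generic, normalized by $\zeta(X)=1$. The form $F=N(\xi)$ is nondegenerate, so $F\wedge$ is injective on $\Lambda^{p,q-1}$.

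If $i_\kappa{*\alpha}=0$, equation \eqref{eq:S2} says that $\iota_X(b+w)=0$. Together with \eqref{eq:S1}, this gives
\begin{equation}\label{eq:reduced}
b=-\zeta\wedge\iota_Xw,\qquad\zeta\wedge\bigl(F\wedge\iota_Xw+\Phi_\alpha(\kappa)\bigr)=0.
\end{equation}

\emph{The case $1\leq p\leq q$.} By \eqref{eq:reduced} and Lemma~\ref{lem:contract}, the solutions with $\kappa=0$ form a space of dimension at most
\[
r\Bigl(\frac3{q+3}+\frac3{q+2}\Bigr)<24q.
\]
For an arbitrary solution, \eqref{eq:S2} implies $\xi\wedge\zeta\wedge i_\kappa{*\alpha}=0$. Let $\theta^I\wedge\bar\theta^K$ be the leading monomial of $*\alpha$. Here $|I|=q$ and $q\leq|K|=n-p<n$. For the special choice $\xi=\theta^i$, $\zeta=\bar\theta^k$ with $i\notin I$, $k\notin K$, consider the elements
\[
\kappa=\theta^j\otimes\bar Z_l,\qquad j\notin I\cup\{i\},\quad l\in K,
\]
where $\bar Z_l$ is dual to $\bar\theta^l$. By (C), they have independent images. So for generic $\xi,\zeta$ there are at least $q(q-1)$ conditions on $\kappa$. The solution space has dimension less than $n^2-q(q-1)+24q<n^2$.

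\emph{The case $p=n$.} Here $*\alpha$ has type $(q,0)$, so \eqref{eq:reduced} holds for every solution. We suppress the factor $\Lambda^{n,0}$ and put
\[
U=F\wedge\iota_XW+\im\Phi_\alpha,
\]
a space independent of $\zeta$ and of dimension at most $2n^2$. The solution space has dimension at most $r+n^2-\dim(\zeta\wedge U)$. We must show that $\dim(\zeta\wedge U)>r$.

By (R2), $N(\Lambda^{1,0})\wedge\alpha$ contains a subspace $S$ of dimension $30$. By \eqref{eq:top}, $\Sh S\subset\im\Phi_\alpha$. By Lemma~\ref{lem:Omega}, the restriction $S'$ of $\iota_XS$ to $\ker\nu(X)$ is a $30$-dimensional space of $(q+1)$-forms. The operator $\Omega_X$ commutes with $\iota_v$ for $v\in\ker\nu(X)$. Hence \eqref{eq:shadow} gives
\[
\dim\Omega_X(\im\Phi_\alpha)\geq\dim\Sh S'\geq30q-405\geq24q.
\]
By \eqref{eq:kill}, $\dim U\geq\dim\iota_XW+24q$. Applying both parts of Lemma~\ref{lem:contract}, we obtain
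\[
\dim(\zeta\wedge U)\geq\frac{q-1}{q+2}\Bigl(\frac{qr}{q+3}+24q\Bigr).
\]
This exceeds $r$, because
\[
r\Bigl(\frac{q+2}{q-1}-\frac q{q+3}\Bigr)\leq\frac{24q^2(q+1)}{(q-1)(q+3)}<24q.\qedhere
\]
\end{proof}

\section{The middle degrees in odd complex dimension}

Now let $n=2q+1$. The operator $\db:\Omega^{p,q}\to\Omega^{p,q+1}$ acts between bundles of equal rank. We show that its effective symbol is
\[
f(x;\xi,\zeta)=\zeta\wedge N_x(\xi)^q\in\Lambda^{0,n}_x,
\]
which we regard as a scalar in a local frame. Real covectors correspond to $\zeta=\bar\xi$. We put $f^*(x;\xi,\zeta)=\overline{f(x;\bar\zeta,\bar\xi)}$.

\subsection{Characteristic covectors}

\begin{definition}
A nonzero $\xi\in\Lambda^{1,0}_x$ is \emph{admissible} if $N(\xi)$ has rank $2q$, $f(x;\xi,\bar\xi)=0$, and the Poisson bracket $\{f,\bar f\}$ on $T^*M$ is nonzero at $\xi+\bar\xi$. The structure $J$ is \emph{of Lewy type at $x$} if $N_x$ is regular and there is an admissible $\xi_0$ such that $\partial_\zeta f$ and $\partial_\zeta f^*$ are linearly independent at $(\xi_0,\bar\xi_0)$.
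\end{definition}

The last condition makes the real zero of $f$ transverse. Being of Lewy type is therefore an open condition on $(J,x)$.

\begin{lem}\label{lem:dense}
Assume that $n\geq5$, or that $n=3$ and $f$ vanishes at a nonzero real covector over $x$. Then $J$ is a limit of structures of Lewy type at $x$.
\end{lem}

\begin{proof}
We first arrange that $N_x$ is regular and that $f(x;\xi_0,\bar\xi_0)=0$ for some $\xi_0$ with $F=N(\xi_0)$ of rank $2q$. For $n=3$, isomorphisms are dense among the $N$ with $\bar\xi_0\wedge N(\xi_0)=0$. For $n\geq5$, make $N_x$ regular and restrict $f(x;\xi,\bar\xi)$ to the unit sphere of $\Pi$. Replacing $\xi$ by $e^{it}\xi$ multiplies this function by $e^{i(q-1)t}$. Since $q>1$ and $S^3$ is simply connected, it has a zero.

At $\xi_0$ the functional $\partial_\zeta f$ is nonzero, because $F^q\neq0$. The functional $\partial_\zeta f^*$ is conjugate to
\[
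\lambda\longmapsto q\,\bar\xi_0\wedge F^{q-1}\wedge N(\lambda).
\]
Here $\bar\xi_0\wedge F^{q-1}\neq0$. By changing $N$ with $N(\xi_0)$ fixed, we can add to this any small functional vanishing on $\xi_0$. As $n-1\geq2$, we can achieve linear independence.

Finally, take complex coordinates centered at $x$ and adapted to $J_x$. Perturb $J$ by $\bar\kappa=\ell(z)\,\bar z_a\,d\bar z_b\otimes\partial_{z_c}$, with $\ell$ small and complex-linear. The one-jet of $J$ at $x$ is unchanged. To first order in $z$, the tensor $N$ changes by $[\db,i_{\bar\kappa}]$, that is, by $\ell(z)\,d\bar z_a\wedge d\bar z_b\otimes\partial_{z_c}$. For suitable $a,b,c$ this adds a nonzero multiple of $d\ell$ to the derivative of $f$ in the base variables, and leaves the fiber derivative unchanged. Since $\partial_\zeta f\neq0$, a suitable $\ell$ makes $\{f,\bar f\}$ nonzero.
\end{proof}

Suppose that $F=N(\xi)$ has rank $2q$, that $\zeta\neq0$ and that $f=0$. Then $F|_{\ker\zeta}$ has rank exactly $2q-2$. The spaces
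\[
\mathcal E(\xi,\zeta)=\{v\in\Lambda^{0,q}:\zeta\wedge v=0,\ F\wedge v=0\}
\]
therefore form an algebraic vector bundle over the set of such pairs.

\begin{lem}\label{lem:span}
If $J$ is of Lewy type at $x$, the spaces $\mathcal E(\xi,\bar\xi)$ with $\xi$ admissible span $\Lambda^{0,q}_x$.
\end{lem}

\begin{proof}
Let $y\in\Lambda^{0,q+1}$ have zero wedge product with all these spaces. Near $(\xi_0,\bar\xi_0)$, the set $Z=\{f=f^*=0\}$ is a complex manifold of codimension two. It is invariant under conjugation, and it projects submersively to the $\xi$-space and to the $\zeta$-space. Its real points are admissible and form a maximal totally real submanifold. Hence $y\wedge\mathcal E=0$ on $Z$ near $(\xi_0,\bar\xi_0)$. If $q=1$, then $\mathcal E=\C\zeta$, and so $y=0$.

Let $q\geq2$. Fix $\xi$ near $\xi_0$ and let $u$ span the radical of $F=N(\xi)$. The equation $f=0$ means $\zeta(u)=0$. The set
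\[
D=\{[\zeta]\in\mathbb P(u^\perp):y\wedge\mathcal E(\xi,\zeta)=0\}
\]
is closed and algebraic, and it has codimension at most one by the previous paragraph. Let $U\subset T^{0,1}$ be a maximal $F$-isotropic subspace. It contains $u$ and has dimension $q+1$. Its annihilator has dimension $q\geq2$, so $\mathbb P(U^\perp)$ meets $D$ at some $[\zeta]$. The product of a basis of $U^\perp$ belongs to $\mathcal E(\xi,\zeta)$, and hence $y|_U=0$.

Thus $\iota_uy$ vanishes on every Lagrangian subspace of $T^{0,1}/\C u$, so its primitive part is zero. Every $(q+1)$-form on this quotient is divisible by $F$. It follows that $F$ divides $y$. This holds for an open set of $\xi$, and therefore whenever $N(\xi)$ has rank $2q$. Lemma~\ref{lem:pencil}, applied to $\Pi$, gives $y=0$.
\end{proof}

\subsection{Approximately closed forms}

We use the following result of H\"ormander \cite[Section~6.1]{Hor}. Let $\sigma(x,\eta)$ be smooth in $x$ and a homogeneous polynomial in $\eta$. Suppose that $\sigma=0$ and $\{\sigma,\bar\sigma\}\neq0$ at a real covector $(0,\eta_0)$. Then, for one choice of sign and every $K$, there is a smooth function $\varphi$ near $0$ with
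\begin{equation}\label{eq:phase}
\varphi(0)=0,\qquad d\varphi(0)=\pm\eta_0,\qquad\operatorname{Im}\varphi\geq c|x|^2\quad(c>0),
\end{equation}
and $\sigma(x,d\varphi)=O(|x|^K)$. To apply it we reduce $\db$ to an operator with scalar symbol, as is usual for systems of principal type \cite{Den}.

\begin{prop}\label{prop:modes}
Let $\xi$ be admissible at $x$, let $v\in\Lambda^{n-p,0}\otimes\mathcal E(\xi,\bar\xi)$, and let $K>0$. In coordinates centered at $x$ there are forms $v_\tau=e^{i\tau\varphi}a_\tau\in\Omega^{n-p,q}$ such that
\[
\|\db v_\tau\|_{C^0}=O(\tau^{-K})\qquad\text{as }\tau\to\infty.
\]
Here $\varphi$ satisfies \eqref{eq:phase} with $\eta_0=\xi+\bar\xi$. The amplitude $a_\tau$ is a polynomial in $\tau^{-1}$ with smooth coefficients, supported in any prescribed neighborhood of $x$, and $a_\tau(x)\to v$.
\end{prop}

\begin{proof}
Let $F'$ be a nondegenerate two-form in dimension $2q$, and put $L=F'\wedge$. We claim that
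\[
G(F')=\Pf(F')\,L^{-1}:\Lambda^{q+1}\longrightarrow\Lambda^{q-1}
\]
is polynomial in $F'$. Let $L^-$ be contraction with the inverse bivector $\pi$. The $\mathfrak{sl}_2$ relations give $L^{-1}=\sum_{j=1}^qc_jL^{j-1}(L^-)^j$ on $\Lambda^{q+1}$, with universal constants $c_j$. Each $\Pf(F')\pi^j$ is polynomial, being dual to a multiple of $(F')^{q-j}$. This proves the claim.

If $F'$ has rank $2q-2$, then $\ker(L|_{\Lambda^{q-1}})\subset\im G(F')$. Indeed, $d\Pf\neq0$ there. If $F'\wedge b=0$, differentiating the identity $G(F')(F'\wedge b)=\Pf(F')b$ gives $G(F')(\dot F\wedge b)=d\Pf(\dot F)\,b$.

Choose a local frame in which the last component $\zeta_n$ is nonzero at the given covector, and let $\iota_n$ be the corresponding contraction. For a variable covector put $F=N(\xi)$. Let $F'$ be the form with $F'\equiv F$ modulo $\zeta$ and $\iota_nF'=0$. Then $f$ is a nonzero constant multiple of $\zeta_n\Pf(F')$. Define
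\[
A(z)=\frac f{\zeta_n}L^{-1}\iota_nz,\qquad C(y)=\frac1{\zeta_n}\iota_n\bigl(fy-F\wedge A(\zeta\wedge y)\bigr)
\]
on $\Lambda^{n-p,q+2}$ and $\Lambda^{n-p,q+1}$ respectively. These symbols are homogeneous of degrees $q-1$ and $q$, and
\[
F\wedge A(\zeta\wedge y)+\zeta\wedge C(y)=fy.
\]
By the claim, $\zeta_n^sA$ and $\zeta_n^sC$ are polynomial for some $s$. Choose differential operators $\mathbf A,\mathbf C$ with these symbols, and set
\[
Q=-\db\,\mathbf A\,\db+\mathbf C,\qquad P=\db Q.
\]
Since $\db^2$ has order one, both $Q$ and $P$ have order $m=s+q+1$. The symbol of $P$ is the scalar $\sigma=\zeta_n^sf$. The symbol of $Q$ is $y\mapsto-\zeta_n^s\,\zeta\wedge A(\zeta\wedge y)$, and its image at $\pm\eta_0$ contains $v$ by the preceding paragraph.

Choose $\varphi$ by H\"ormander's result. We have
\[
e^{-i\tau\varphi}Pe^{i\tau\varphi}=(i\tau)^m\sigma(x,d\varphi)+(i\tau)^{m-1}(V+E)+\cdots,
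\]
where $E$ is a matrix and $V=\sum_j\partial_{\eta_j}\sigma(x,d\varphi)\,\partial_{x_j}$. The vector field $V$ is nonzero at the origin because $\{\sigma,\bar\sigma\}\neq0$. The successive transport equations for $u_\tau=u_0+\tau^{-1}u_1+\cdots$ can therefore be solved to any finite order in Taylor series, with $u_0(0)$ arbitrary. Multiply $u_\tau$ by a cutoff function. Since $|x|^{2j}e^{-c\tau|x|^2}=O(\tau^{-j})$, we can make $P(e^{i\tau\varphi}u_\tau)=O(\tau^{-K})$. With a suitable $u_0(0)$, the form $v_\tau=(i\tau)^{-m}Q(e^{i\tau\varphi}u_\tau)$ has the required properties.
\end{proof}

\subsection{Generic vanishing}

For $x\in M$, $0\leq p\leq n$ and $C\in\mathbb N$, let $\mathcal F_{x,p,C}$ be the set of $J$ admitting a $(p,q)$-form $\alpha$ with
\[
\db_J\alpha=0,\qquad|\alpha(x)|=1,\qquad\|\alpha\|_{W^{3,\infty}}\leq C.
\]
The norms refer to a fixed Riemannian metric. This set is closed by the Arzel\`a--Ascoli theorem.

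\begin{prop}\label{prop:baire}
A structure of Lewy type at $x$ is not an interior point of $\mathcal F_{x,p,C}$.
\end{prop}

\begin{proof}
Suppose that $J$ is of Lewy type at $x$ and that $\mathcal F_{x,p,C}$ contains a $C^s$-neighborhood of $J$. By Lemmas~\ref{lem:Phi} and~\ref{lem:span}, there are finitely many functionals
\[
\ell_j(\alpha)=\Phi_\alpha(\kappa_j)\wedge v_j,\qquad v_j\in\Lambda^{n-p,0}\otimes\mathcal E(\xi_j,\bar\xi_j),
\]
with $\xi_j$ admissible, whose common kernel in $\Lambda^{p,q}_x$ is zero. After positive rescalings we may assume $\xi_i\neq\pm\xi_j$ for $i\neq j$. Let $v_{j,\tau}$ and $\varphi_j$ be given by Proposition~\ref{prop:modes} with $K=s+n+5$.

Extend the $\kappa_j$ smoothly, choose a cutoff function $\chi$ of small support which equals one near $x$, and put
\[
\kappa_\tau=\chi\sum_je^{-i\tau\bar\varphi_j}\kappa_j,\qquad\varepsilon=\tau^{-s-4}.
\]
Let $J_\tau$ be the conjugate of $J$ by the automorphism $1+\varepsilon(i_{\kappa_\tau}+i_{\bar\kappa_\tau})$ of $T^*M$. Then $J_\tau\in\mathcal F_{x,p,C}$ for large $\tau$. Transporting the corresponding forms back, we obtain $(p,q)$-forms $\alpha_\tau$ for $J$, bounded in $W^{3,\infty}$, with $|\alpha_\tau(x)|\to1$. As in \eqref{eq:var},
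\[
\db\alpha_\tau+\varepsilon\,\Phi_{\alpha_\tau}(\kappa_\tau)+\varepsilon\,[\partial,i_{\bar\kappa_\tau}]\alpha_\tau=O(\varepsilon^2\tau).
\]

Wedge this equation with $v_{j,\tau}$ and integrate. By Stokes' theorem the first term contributes $O(\tau^{-K})$. The right side contributes $O(\varepsilon^2\tau^{1-n})$. Both are $o(\varepsilon\tau^{-n})$.

The other terms have phases $\varphi_j-\bar\varphi_i$ or $\varphi_j+\varphi_i$. Their amplitudes are $O(\varepsilon\tau)$ in $W^{2,\infty}$. The imaginary part of each phase is bounded below by a positive definite quadratic form. Each phase except $\varphi_j-\bar\varphi_j$ has nonzero differential near $x$, so two integrations by parts bound its contribution by $O(\varepsilon\tau^{-n-1})$. The remaining term has the factor $e^{-2\tau\operatorname{Im}\varphi_j}$, and by Laplace's method it equals
\[
\varepsilon\tau^{-n}\bigl(c_j\,\ell_j(\alpha_\tau(x))+o(1)\bigr),\qquad c_j\neq0.
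\]
Hence $\ell_j(\alpha_\tau(x))\to0$ for all $j$. This gives $\alpha_\tau(x)\to0$, a contradiction.
\end{proof}

\begin{thm}[Odd dimensions]\label{thm:odd}
If $n\geq5$ is odd, the Hodge-trivial structures are residual in $\mathcal J(M)$. If $n=3$, they are residual among the structures with $c_1\neq0$ in $H^2(M,\mathbb Z)$, and they meet every component of $\mathcal J(M)$.
\end{thm}

\begin{proof}
Let $\mathcal O_x$ be the open set of structures of Lewy type at $x$, and let $\mathcal O=\bigcup_x\mathcal O_x$. Choose a dense sequence $x_i$ in $M$. By Proposition~\ref{prop:baire}, the countably many sets $\mathcal F_{x_i,p,C}\cap\mathcal O_{x_i}$ are nowhere dense.

Let $J\in\mathcal O$ avoid them. Then $J$ is of Lewy type on a nonempty open set $U$. Every smooth $\db$-closed $(p,q)$-form vanishes at all $x_i\in U$, and so on $U$. If it is harmonic for some metric, it is zero. By \eqref{eq:serre} and Theorem~\ref{thm:outer}, Hodge-trivial structures are residual in $\mathcal O$.

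For $n\geq5$, the set $\mathcal O$ is dense by Lemma~\ref{lem:dense}. Let $n=3$. If $f$ has no nonzero real zero, it trivializes the pull-back of $\Lambda^{0,3}$ to the cosphere bundle. The fiber of this bundle is $S^5$, so the Gysin sequence gives $c_1=0$. Thus $\mathcal O$ is dense among the structures with $c_1\neq0$. Finally, any $J$ is homotopic to a structure which is constant in a small coordinate ball. There $f=0$, so $\mathcal O$ meets every component.
\end{proof}

\begin{cor}[The dimensional picture]\label{cor:picture}
Let $n\geq3$ be odd, or let $n\geq200$. Every almost complex structure on a closed connected $2n$-manifold is homotopic to a non-integrable one whose Hodge numbers are all independent of the Hermitian metric. The new structure can be chosen arbitrarily $C^\infty$-close to the given one, except possibly when $n=3$ and $c_1=0$.
\end{cor}

\begin{proof}
Non-integrability is an open dense condition. Intersect it with the open dense set of Theorem~\ref{thm:even}, or with the residual subset of $\mathcal O$ found above.
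\end{proof}

\begin{remark}
A Hodge-trivial structure has $\sum(-1)^{p+q}h^{p,q}=2$ for every metric. So in the generic cases above no choice of metric recovers the Euler characteristic unless $\chi(M)=2$, and none gives the Fr\"olicher inequalities unless $M$ is a rational homology sphere.
\end{remark}

\section{Further questions}

Three problems are left open by these arguments.

\begin{enumerate}
\item \emph{Small even dimensions.} The bound $n\geq200$ has not been optimized. For $n=2q\leq10$, however, the space $\zeta\wedge\Lambda^{n,q+1}$ has dimension less than $n^2$, so the symbol has fewer equations than the metric has components. Which even $n$ admit an open set of structures with metric-dependent $h^{0,q}$?

\item \emph{Six-manifolds without real characteristics.} For $n=3$, the function $f$ is the sesquilinear form of the Nijenhuis tensor, studied by Bryant \cite{Bry}. It has no nonzero real zeros when the lowered Nijenhuis tensor is a nowhere vanishing three-form, as in the examples of \cite{FS}. What is the generic behavior of $h^{p,1}$ near such a structure?

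\item \emph{Openness.} For odd $n\geq5$, do the Hodge-trivial structures contain an open dense set?
\end{enumerate}

\end{document}
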